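\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\WP}{\mathbb{WP}}
\newcommand{\M}{\mathfrak{M}_{0,n}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\lab}{\mathrm{lab}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Genus zero supermoduli with Ramond punctures\\ via Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

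\begin{document}
\maketitle

\begin{abstract}
We show by Lagrange interpolation that every family of genus zero super Riemann surfaces with $n\ge4$ labeled Ramond punctures has a distinguished projection to $\PP^1$. This identifies the supermoduli space $\M$ with $[(M_{0,n}\times\A^{0|n/2-2})/\mu_2]$ and gives its universal family in closed form. We obtain a short proof of the theorem of Ott and Voronov that $\M$ is a Deligne--Mumford superstack of dimension $(n-3\,|\,n/2-2)$, presented as a quotient by the automorphisms of a weighted projective superspace. We also correct two points in the formulation of that quotient.
\end{abstract}

\tableofcontents

\section{Introduction}

The amplitudes of superstring theory are integrals over moduli spaces of super Riemann surfaces, and spacetime fermions enter them through Ramond punctures. A super Riemann surface is a $(1|1)$-dimensional supercurve with an odd distribution $\mc D$ that is nonintegrable away from a divisor. The Ramond punctures are the components of this divisor. Since they belong to the structure itself, they cannot be moved on a fixed surface as marked points can. Even in genus zero, it is therefore not obvious how to write their moduli down.

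The existence of supermoduli spaces with Ramond punctures is known in great generality. Bruzzo and Hern\'andez Ruip\'erez \cite{BHR} construct them in higher genus. Moosavian and Zhou \cite{MZ} and Felder, Kazhdan, and Polishchuk \cite{FKP}, building on a letter of Deligne, prove that stable punctured super Riemann surfaces form a smooth proper Deligne--Mumford superstack. Ott \cite{Ott} approaches algebraicity through Artin's criteria. These arguments use deformation theory and do not aim at explicit presentations.

We are concerned with the space $\M$ of genus zero surfaces with $n=2m\ge4$ labeled Ramond punctures. Witten \cite[Section 5.1.4]{W} described a single such surface as the weighted projective superspace $\WP=\WP^{1|1}(1,1\,|\,1-m)$ equipped with a twisted one-form. Ott and Voronov \cite{OV} passed to families. They deform $\WP$ to a supercurve $Z$ over $S=\A^{0|m-2}$, and consider the space $Y$ of twisted one-forms defining SUSY structures on $Z$ and the group $\Gamma_Z^*$ of invertible functions on $Z$. Their main theorem is the presentation
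\begin{equation}\label{OV}
\M\cong[(Y/\Gamma_Z^*)/\Aut(\WP)],
\end{equation}
with the conclusion that $\M$ is a Deligne--Mumford superstack of dimension $(n-3\,|\,m-2)$ with stabilizers $\mathbb Z/2$. Their proof goes through the deformation theory of $\WP$, a projective embedding of $Z$, the representability of isomorphism functors, and the moduli stack of supercurves without SUSY structure.

Our proof needs none of these. It imitates the construction of the classical moduli space $M_{0,n}$, in which one picks the coordinate that sends three marked points to $\infty,0,1$. On a family of super Riemann surfaces, a function $z$ with a simple pole along the first Ramond puncture depends on $(2\,|\,m+1)$ parameters. Asking that $z$ be $0$ on the second puncture, $1$ on the third, and constant on each of the next $m-1$ imposes $(2\,|\,m+1)$ \emph{linear} conditions. By Lagrange interpolation they have exactly one solution (Proposition \ref{interpolation}). Once $z$ is fixed, the supercurve and its SUSY structure can be read off in two charts (Lemmas \ref{charts} and \ref{susy}), and only the sign of the odd coordinate is left undetermined. Thus
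\begin{equation}\label{ours}
\M\cong[(M_{0,n}\times\A^{0|m-2})/\mu_2]
\end{equation}
(Theorem \ref{slice}). The Deligne--Mumford property, the dimension, and the stabilizers are all visible in this formula (Corollary \ref{DM}). A short lifting argument then gives the presentation \eqref{OV} (Theorem \ref{main}).

Two points in \eqref{OV} need correction. First, $Y$ does not record a labeling of the punctures, so one must either add the labels on the right or forget them on the left. We prove both versions. Second, the action of $\Aut(\WP)$ is obtained in \cite{OV} from an action on the family $Z\to S$, and no such action exists when $n=6$ (Proposition \ref{noaction}). We construct the action directly on $Y/\Gamma_Z^*$. It extends the natural action on the SUSY structures on $\WP$, and it makes the classifying morphism a torsor, as \cite{OV} asserts. The presentation of the stack of supercurves in \cite[Section 7.2]{OV} depends on the action on $Z$, and we neither use nor claim it.

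The family $Z$, the spaces $Y$ and $\Gamma_Z^*$, and the structure of $\Aut(\WP)$ are due to Ott and Voronov, and the description of the fibers is Witten's. We prove what we need about them. The lifting and averaging arguments in Section \ref{quotient} are standard. Donagi \cite{Do} reports that a preprint of Cacciatori, Grushevsky, and Voronov computes the super Mumford form on $\M$ in global coordinates. We have not seen that preprint and claim no priority for the existence of such coordinates.

\section{Notation and Conventions}

We work with Noetherian superschemes over an algebraically closed field $k$ of characteristic zero. Stacks, torsors, and quotients refer to the \'etale topology. We fix $n=2m\ge4$ and write $\mu_2=\{\pm1\}$. Line bundles have rank $(1|0)$, subbundles are locally direct summands, and $\Pi$ is the change of parity. The bosonic reduction of a superscheme is cut out by the ideal generated by its odd functions.

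A polynomial with coefficients in a superalgebra is called even or odd if all its coefficients are. For a Laurent polynomial $f(z)$, the inequality $\deg f\le d$ means that no $z^j$ with $j>d$ occurs in $f$. We write $[f]_+$ for the sum of the terms of $f$ with $j\ge0$.

Besides Nakayama's lemma and the basic properties of smooth and \'etale morphisms, we use cohomology and base change \cite[Theorem 3.4 and its corollaries]{BHP} in the following form.

\begin{quote}
(BC) Let $\pi:X\to T$ be proper with fibers of even dimension at most one, and let $\mc F$ be a coherent sheaf on $X$, flat over $T$. If $H^1(X_t,\mc F_t)=0$ for all $t$, then $\pi_*\mc F$ is locally free and commutes with base change.
\end{quote}
In particular, suppose that $\pi$ is also flat and that $H^1(X_t,\OO_{X_t})=0$ for all $t$. Then a line bundle that is trivial on the fibers is trivial locally on $T$, because a trivializing section extends from a fiber to a neighborhood.

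\section{Supercurves}

The superspace $\WP$ is the projective line with structure sheaf $\OO_{\PP^1}\oplus\Pi\OO_{\PP^1}(m-1)$. Its even functions are the functions on $\PP^1$, so its line bundles and Cartier divisors are pulled back from $\PP^1$. A line bundle of degree $d$ on $\WP$ is $\OO(d)\oplus\Pi\OO(d+m-1)$ as a sheaf on $\PP^1$. It has no $H^1$ when $d\ge0$.

In this paper, a \emph{supercurve over $T$} is a smooth proper morphism $\pi:X\to T$ whose geometric fibers are isomorphic to $\WP$.

\subsubsection*{Projections}

A \emph{projection} of a supercurve $X/T$ is a $T$-morphism $z:X\to\PP^1_T$ that is an isomorphism on the bosonic reduction of each geometric fiber. It is proper with finite fibers, hence finite. The sheaf $z_*\OO_X$ is flat over $T$, and on each fiber it has local bases of the form $1,\xi$ with $\xi$ odd. By Nakayama's lemma it has such local bases over $\PP^1_T$. Therefore
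\[
z_*\OO_X/\OO_{\PP^1_T}=\Pi\mc L
\]
for a line bundle $\mc L$ of degree $m-1$ on $\PP^1_T$. A \emph{framing} of $z$ is an isomorphism $\mc L\cong\OO(m-1)$. By (BC), framings exist locally on $T$, and they form a $\mathbb G_m$-torsor.

\subsubsection*{The family $Z$}

Let $S=\A^{0|m-2}$. Given $\eta=(\eta_1,\dots,\eta_{m-2})\in S(T)$, glue two copies $U$ and $V$ of $\A^{1|1}_T$, with coordinates $(z\,|\,\xi)$ and $(w\,|\,\chi)$, by
\begin{equation}\label{glue}
w=1/z,\qquad \chi=z^{m-1}(\xi+h),\qquad h=\sum_{j=1}^{m-2}\eta_jz^{-j}.
\end{equation}
The result is a supercurve $Z_\eta$, and $Z_0=\WP\times T$. The universal case $Z\to S$ is the family of \cite[Section 7.1]{OV}. The curve $Z_\eta$ has a \emph{standard} framed projection, given by $z$, in which $\xi$ and $\chi$ map to the usual generators of $\OO(m-1)$ on the two charts.

\begin{lemma}\label{charts}
Let $X/T$ be a supercurve with a framed projection. There is a unique pair consisting of a point $\eta\in S(T)$ and an isomorphism $X\cong Z_\eta$ that respects the framed projections.
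\end{lemma}

\begin{proof}
By the uniqueness being claimed, we may assume that $T$ is affine. Lift the usual generators of $\OO(m-1)$ to odd functions $\xi$ and $\chi$ over the two charts of $\PP^1_T$. Then $(z\,|\,\xi)$ and $(w\,|\,\chi)$ are coordinates on $X$, and $\chi=z^{m-1}(\xi+h)$ for an odd Laurent polynomial $h$. The other lifts are $\xi+\alpha(z)$ and $\chi+\beta(w)$, for odd polynomials $\alpha$ and $\beta$. They replace $h$ by $h-\alpha(z)+z^{1-m}\beta(1/z)$. Exactly one choice of $(\alpha,\beta)$ removes from $h$ all the powers $z^j$ with $j\ge0$ or $j\le1-m$.
\end{proof}

\subsubsection*{Automorphisms of $\WP$}

Let $G=\Aut(\WP)$ be the functor $T\mapsto\Aut_T(\WP\times T)$. It contains the automorphism group $G_0$ of the pair $(\PP^1,\OO(m-1))$, which is an extension of $\PGL_2$ by $\mathbb G_m$. It also contains the automorphisms
\[
\nu_b:(z\,|\,\xi)\mapsto(z+b(z)\xi\,|\,\xi),
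\]
where $b$ is an odd polynomial of degree at most $m+1$, that is, an odd section of $\mc T_{\PP^1}\otimes\OO(m-1)$. They satisfy $\nu_b\nu_{b'}=\nu_{b+b'}$.

\begin{lemma}\label{aut}
The group $G(T)$ acts simply transitively on the framed projections of $\WP\times T$. The functor $G$ is a smooth affine group superscheme of dimension $(4\,|\,m+2)$.
\end{lemma}

\begin{proof}
The supercurve $\WP\times T$ is the trivial square-zero extension of $\PP^1_T=\{\xi=0\}$ by $\Pi\OO(m-1)$. A projection is therefore given by its restriction $\gamma\in\PGL_2(T)$ to $\PP^1_T$ and a derivation with values in $\Pi\OO(m-1)$. In other words, it equals $\gamma\circ z\circ\nu_b$ for a unique pair $(\gamma,b)$. A framing of this projection amounts to a lift of $\gamma$ to $g\in G_0(T)$.

Thus each framed projection is the pullback of the standard one by $g\nu_b$ for a unique pair $(g,b)$. By Lemma \ref{charts}, only the identity preserves the standard framed projection. So the action is simply transitive, and $G\cong G_0\times\A^{0|m+2}$ as a superscheme.
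\end{proof}

\section{Super Riemann Surfaces}

\begin{definition}
Let $X\to T$ be smooth and proper of relative dimension $(1|1)$, and suppose that the bosonic reduction of each geometric fiber is $\PP^1$. A \emph{SUSY structure} on $X/T$ is a subbundle $\mc D\subset\mc T_{X/T}$ of rank $(0|1)$ such that the supercommutator induces an isomorphism
\[
\mc D^{\otimes2}\cong(\mc T_{X/T}/\mc D)(-\mc R),
\]
where $\mc R$ is a relative effective Cartier divisor that cuts out $n$ distinct reduced points on each of these projective lines. We call $\Sigma=(X/T,\mc D)$ a \emph{SUSY curve}. A \emph{labeling} is a decomposition $\mc R=\mc R_1\sqcup\dots\sqcup\mc R_n$ into divisors of degree one, the \emph{Ramond punctures}.
\end{definition}

On a geometric fiber, the structure sheaf is $\OO_{\PP^1}\oplus\Pi L$ for a line bundle $L$, and the tangent bundle restricts to $\mc T_{\PP^1}\oplus\Pi L^{-1}$ on $\PP^1$. By parity,
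\begin{equation}\label{fiber}
\mc D|_{\PP^1}\cong\Pi L^{-1},\qquad(\mc T_{X/T}/\mc D)|_{\PP^1}\cong\mc T_{\PP^1}.
\end{equation}
Hence $-2\deg L=2-n$, or $\deg L=m-1$. So $X/T$ is a supercurve in the sense of the previous section.

\subsubsection*{SUSY structures on $Z$}

\begin{lemma}\label{susy}
The SUSY structures on $Z_\eta$ correspond bijectively to the pairs of an even polynomial $p(z)$ and an odd polynomial $r(z)$ such that
\begin{equation}\label{degrees}
\deg p\le n,\qquad\deg(r-ph)\le m+1,
\end{equation}
and such that $p$, viewed as a binary form of degree $n$, has invertible discriminant. The distribution is generated over $U$ by
\begin{equation}\label{D}
D=\partial_\xi+(p\xi+r)\partial_z.
\end{equation}
On each geometric fiber, $\mc R$ is the divisor of the form $p$.
\end{lemma}

\begin{proof}
In a local generator of a subbundle of rank $(0|1)$, the coefficient of $\partial_z$ is odd, so the coefficient of $\partial_\xi$ is invertible. Such a subbundle thus has a unique generator $D=\partial_\xi+A\partial_z$ over $U$, where $A=p\xi+r$ is an arbitrary odd function. Likewise it has a unique generator $\partial_\chi+A_V\partial_w$ over $V$.

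The two generators span the same subbundle on the overlap if and only if $A_V=Dw/D\chi$. We have $Dw=-z^{-2}A$ and $D\chi\equiv z^{m-1}$ modulo $A$. Since $A^2=0$, the condition reads
\begin{equation}\label{AV}
A_V=-z^{-m-1}A=-z^{-n}p\,\chi-z^{-m-1}(r-ph).
\end{equation}
The right side is regular on $V$ exactly when \eqref{degrees} holds.

Finally, $D^2=(DA)\partial_z$, and $\partial_z$ generates $\mc T/\mc D$. So the supercommutator degenerates over $U$ along the zero locus of
\begin{equation}\label{DA}
DA=p+A\,\partial_zA.
\end{equation}
On a geometric fiber we have $A=p\xi$, and this function equals $p$. The same computation applies on $V$. The zero locus is therefore a relative divisor of the required kind exactly when the form $p$ has $n$ distinct roots on each geometric fiber.
\end{proof}

Condition \eqref{degrees} leaves the coefficients of $1,z,\dots,z^{m+1}$ in $r$ free and determines the others. Together with Lemma \ref{charts}, this gives the following.

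\begin{corollary}\label{P}
SUSY curves with a framed projection, or equivalently pairs consisting of $\eta\in S(T)$ and a SUSY structure on $Z_\eta$, are represented by the smooth affine superscheme
\[
P=S\times\{p\in\A^{n+1}:\operatorname{Disc}(p)\ne0\}\times\A^{0|m+2}
\]
of dimension $(n+1\,|\,n)$. \qed
\end{corollary}

\subsubsection*{Ramond punctures}

The divisor $p=0$ in $\PP^1_T$ is finite \'etale over $T$ and has the same underlying space as $\mc R$. A labeling is thus the same as an ordering $a_1,\dots,a_n\in\PP^1(T)$ of the roots of $p$. The puncture $\mc R_i$ may differ from the fiber $z^{-1}(a_i)$ by nilpotents, and $r$ measures the difference.

\begin{lemma}\label{fibers}
For $c\in\A^1(T)$, the fiber $z=c$ is a Ramond puncture if and only if $p(c)=r(c)=0$. The fiber $z=\infty$ is a Ramond puncture if and only if $\deg p\le n-1$ and $\deg(r-ph)\le m$.
\end{lemma}

\begin{proof}
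Since $D(DA)=(DA)\,\partial_zA$, the derivation $D$ preserves the ideal of $\mc R$. If the fiber $z=c$ is a Ramond puncture, then $D(z-c)=A$ vanishes on it, which says that $p(c)=r(c)=0$.

Conversely, if $p(c)=r(c)=0$, then $z-c$ divides $DA$ by \eqref{DA}. The quotient is invertible along $z=c$, because $c$ is a simple root of $p$. The second assertion is the first one applied to $w=0$ in the chart $V$, using \eqref{AV}.
\end{proof}

\section{The Moduli Problem}

Let $\M(T)$ be the groupoid of labeled SUSY curves over $T$, and let $\N(T)$ be the groupoid of unlabeled ones. Both $\M$ and $\N$ are superstacks, since the canonical relatively ample line bundle $\OO(\mc R)$ makes descent effective. Forgetting the labels is a torsor $\M\to\N$ under the symmetric group $\mathfrak S_n$.

\subsection{The normalized projection}

Call a projection of a labeled SUSY curve \emph{normalized} if $\mc R_1,\dots,\mc R_{m+2}$ are among its fibers, with $\mc R_1,\mc R_2,\mc R_3$ lying over $\infty,0,1$. This makes sense because $n\ge4$ gives $m+2\le n$.

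\begin{proposition}\label{interpolation}
Every labeled SUSY curve over $T$ has a unique normalized projection.
\end{proposition}

\begin{proof}
The punctures are disjoint, so restriction of functions defines a map
\begin{equation}\label{ev}
\pi_*\OO_X(\mc R_1)\longrightarrow\pi_*\OO_{\mc R_2}\oplus\pi_*\OO_{\mc R_3}\oplus\bigoplus_{i=4}^{m+2}\bigl(\pi_*\OO_{\mc R_i}/\OO_T\bigr).
\end{equation}
By (BC), both sides are locally free and commute with base change. On a geometric fiber, $\mc R_i$ is the preimage of a point $x_i\in\PP^1$. There the even part of \eqref{ev} evaluates sections of $\OO_{\PP^1}(1)$ at the two points $x_2,x_3$. The odd part evaluates sections of $\OO_{\PP^1}(m)$ at the $m+1$ points $x_2,\dots,x_{m+2}$. Both are bijective by Lagrange interpolation. Hence \eqref{ev} is an isomorphism.

A normalized projection is an even section of $\OO_X(\mc R_1)$ that maps to $(0,1,0,\dots,0)$, so there is at most one. Conversely, let $z$ be the section with this image. On each geometric fiber it is the coordinate on $\PP^1$ that takes $x_1,x_2,x_3$ to $\infty,0,1$. Therefore the sections $1$ and $z$ generate $\OO_X(\mc R_1)$ and define a projection with $z^{-1}(\infty)=\mc R_1$. For $2\le i\le m+2$, the function $z$ is constant on $\mc R_i$, so $\mc R_i$ is contained in a fiber of $z$. The two coincide, since both are finite and locally free of rank $(1|1)$ over $T$.
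\end{proof}

\subsection{$\M$ as a quotient by $\mu_2$}

We identify $M_{0,n}$ with the smooth affine variety of tuples $a=(\infty,0,1,a_4,\dots,a_n)$ of distinct points of $\PP^1$. Set
\[
B=M_{0,n}\times S,
\]
and let $-1\in\mu_2$ act on $B$ by $(a,\eta)\mapsto(a,-\eta)$.

\begin{theorem}\label{slice}
$\M\cong[B/\mu_2]$. The SUSY curve over a point $(a,\eta)\in B(T)$ is $Z_\eta$ with the distribution \eqref{D}, where
\begin{equation}\label{formula}
p=\prod_{i=2}^{n}(z-a_i),\qquad q=\prod_{i=2}^{m+2}(z-a_i),\qquad r=q\cdot\bigl[(p/q)\,h\bigr]_+.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition \ref{interpolation}, a labeled SUSY curve is the same as a labeled SUSY curve with a normalized projection. Suppose that we also choose a framing. By Lemmas \ref{charts} and \ref{susy}, the resulting object has no nontrivial automorphisms and amounts to a triple $(\eta,p,r)$ with an ordering $a$ of the roots of $p$. By Lemma \ref{fibers}, the projection is normalized exactly when $(a_1,a_2,a_3)=(\infty,0,1)$ and
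\[
r(a_2)=\dots=r(a_{m+2})=0,\qquad\deg(r-ph)\le m.
\]
Thus $a\in M_{0,n}(T)$, and $p=c\prod_{i=2}^n(z-a_i)$ for an even unit $c$. The conditions on $r$ say that $q$ divides $r$ and that $\deg\bigl(r/q-(p/q)h\bigr)\le-1$, since $q$ is monic of degree $m+1$. They have the unique solution $r=q\cdot[(p/q)h]_+$. So labeled SUSY curves with a framing of the normalized projection are classified by the triples $(a,\eta,c)\in B\times\mathbb G_m$.

A change of framing replaces $\xi,\chi$ by $\lambda\xi,\lambda\chi$ for an even unit $\lambda$. By \eqref{glue} and \eqref{D}, it replaces $(a,\eta,c)$ by $(a,\lambda\eta,\lambda^{-2}c)$. Hence the framings with $c=1$ form a $\mu_2$-torsor over $\M$. Its total space is $B$, with the stated action.
\end{proof}

\begin{corollary}\label{DM}
$\M$ is a smooth Deligne--Mumford superstack of dimension $(n-3\,|\,n/2-2)$. The automorphism group of each of its $k$-points is $\mathbb Z/2$, generated by $(z\,|\,\xi)\mapsto(z\,|\,{-\xi})$.
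\end{corollary}

\begin{proof}
The superscheme $B$ is smooth of that dimension, and $\mu_2$ fixes all its $k$-points.
\end{proof}

\subsection{$\M$ as a quotient by $\Aut(\WP)$}\label{quotient}

We recall the objects in \eqref{OV} from \cite[Section 7.3]{OV}. Write $\OO(d)$ for the pullback of $\OO_{\PP^1}(d)$ to $Z_\eta$. A $T$-point of $Y$ consists of $\eta\in S(T)$ and an even map
\[
\varpi:\OO(-2)\to\Omega^1_{Z_\eta/T}
\]
that is an isomorphism onto the annihilator $\mc D^\perp$ of a SUSY structure. The group $\Gamma_Z^*$ over $S$ consists of the invertible even functions on $Z_\eta$, and it acts on $\varpi$ by multiplication. Let $Y^\lab\to Y$ be the $\mathfrak S_n$-cover given by labeling the Ramond punctures.

\begin{lemma}\label{YP}
$Y/\Gamma_Z^*=P$ and $Y^\lab/\Gamma_Z^*=P\times_\N\M$.
\end{lemma}

\begin{proof}
For a given $\mc D$, the maps $\varpi$ are the trivializations of the line bundle $\mc D^\perp(2)$. This bundle is trivial on the fibers by \eqref{fiber}. By (BC), trivializations exist locally on $T$, and $\Gamma_Z^*$ permutes them simply transitively. So $Y\to P$ is a $\Gamma_Z^*$-torsor. The second equality follows by base change.
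\end{proof}

Let $P_0\subset P$ be the locus $\eta=0$. It is the space of SUSY structures on $\WP$, and $G=\Aut(\WP)$ acts on it naturally. Let $f:P\to\N$ be the classifying morphism, which forgets the framed projection. Let $\N_0$ be the bosonic reduction of $\N$.

\begin{lemma}\label{retraction}
There is an affine morphism $\sigma:\N\to\N_0$ that restricts to the identity on $\N_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{slice}, $B\to\N$ is finite \'etale of degree $d=2\cdot n!$. The orderings of its fibers form an $\mathfrak S_d$-torsor over $\N$, whose total space is finite \'etale over $B$. Hence $\N=[\Spec C/\mathfrak S_d]$ for a smooth superalgebra $C$. Let $J\subset C$ be the nilpotent ideal generated by the odd elements. It suffices to find an equivariant algebra section of $C\to C/J$.

Suppose that we have an equivariant section $C/J\to C/J^i$, starting with the identity for $i=1$. It lifts to $C/J^{i+1}$ because $C/J$ is smooth. The lifts form an affine space over a $k$-vector space of derivations, and $\mathfrak S_d$ acts on it by affine maps. The average of an orbit is an equivariant lift. We conclude by induction on $i$.
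\end{proof}

\begin{theorem}\label{main}
The natural action of $\Aut(\WP)$ on $P_0$ extends to an action on $Y/\Gamma_Z^*$ for which the classifying morphism to $\N$ is a torsor. Consequently,
\[
\N\cong[(Y/\Gamma_Z^*)/\Aut(\WP)]\qquad\text{and}\qquad\M\cong[(Y^\lab/\Gamma_Z^*)/\Aut(\WP)].
\]
In the second quotient, the stabilizer of every $k$-point is $\mathbb Z/2$.
\end{theorem}

\begin{proof}
By Theorem \ref{slice}, a SUSY curve belongs to $\N_0$ if and only if, \'etale locally, a framed normalized projection has $\eta=0$. By Lemma \ref{aut}, if one framed projection has $\eta=0$, then all do, and $G$ permutes them simply transitively. Thus $f^{-1}(\N_0)=P_0$, and $P_0\to\N_0$ is a $G$-torsor for the natural action.

Pull this torsor back along $\sigma$ to get a $G$-torsor $E\to\N$ whose restriction to $\N_0$ is $P_0$. Since $\sigma$ is affine, $E$ is an affine superscheme. It is smooth of dimension
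\[
(n-3\,|\,m-2)+(4\,|\,m+2)=(n+1\,|\,n)=\dim P.
\]
The smooth morphism $P\times_\N E\to P$ has a tautological section over $P_0$. This section extends to $P$, because $P$ is affine and the ideal of $P_0$ is nilpotent. We obtain a morphism $\phi:P\to E$ over $\N$ that is the identity over $\N_0$.

The map $\OO(E)\to\OO(P)$ is bijective modulo the nilpotent ideal of $\N_0$, so it is surjective. Thus $\phi$ is a bijective closed immersion between smooth superschemes of the same dimension, and hence an isomorphism. Transporting the action from $E$ to $P=Y/\Gamma_Z^*$ proves the first assertion and the formula for $\N$. Base change along $\M\to\N$ gives the formula for $\M$, by Lemma \ref{YP}. The stabilizers are the automorphism groups in Corollary \ref{DM}.
\end{proof}

\subsubsection*{The labels and the action}

We end by explaining why Theorem \ref{main} is stated as it is. Nothing above depends on this discussion.

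\begin{remark}
The labels cannot be omitted from the presentation of $\M$. Take $p=1+z^n$ and $r=0$ on $\WP$. This SUSY structure is preserved by $(z\,|\,\xi)\mapsto(\lambda^2z\,|\,\lambda\xi)$ whenever $\lambda^{2n}=1$. Its stabilizer in $\Aut(\WP)$ is therefore larger than $\mathbb Z/2$.
\end{remark}

The action on $Y/\Gamma_Z^*$ cannot in general be induced from an action on $Z$. Doan \cite{Doan} found the same phenomenon for the semiuniversal deformation of the second Hirzebruch surface.

\begin{proposition}\label{noaction}
Let $n=6$. There are no compatible actions of $G$ on $Z$ and $S$ that fix the origin of $S$ and induce the natural action on the central fiber $\WP$.
\end{proposition}

\begin{proof}
Here $S=\Spec k[\eta]$ and $\chi=z^2\xi+\eta z$. Put $b=1+z^4$. The odd vector field $b\xi\partial_z$ on $\WP$ lies in the Lie superalgebra of $G$ and has square zero. Actions as in the statement would extend it to an odd vector field $Q$ on $Z$ with $Q^2=0$. The induced field on $S$ is odd and vanishes at the origin, so it is zero. Hence, over $U$,
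\[
Q=b\xi\partial_z+\eta\,(u\,\partial_z+v\,\xi\partial_\xi),\qquad u,v\in k[z].
\]
We compute
\[
Qw=-z^{-4}b\,\chi-\eta\,z^{-2}(u-b/z),\qquad Q\chi=\eta\,(v+2u/z-b/z^2)\,\chi.
\]
For these to be regular on $V$, the leading terms of $u$ and $v$ must be $z^3$ and $-z^2$. But
\[
Q^2z=\eta\,(ub'-u'b+vb)\,\xi,
\]
and the coefficient of $z^2$ in $ub'-u'b+vb$ is then $-3-1=-4$. So $Q^2\ne0$, a contradiction.
\end{proof}

\end{document}
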